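\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Et}{\tilde{\mathbb{E}}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}
\title{On the additivity of R\'enyi entropies of the Husimi function and its marginal distributions in disordered systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Varga and Pipek proposed, with numerical support, that in disordered systems the R\'enyi entropies of the Husimi function are on average the sums of those of its two marginals. We prove results that show when this is true and when it is not. A state confined to a length $\ell$ obeys the rule up to an error of order $(\ell/\sigma)^2$, where $\sigma$ is the width of the coherent states. A pure state that fills a finite fraction of a large phase space always violates it, and with overwhelming probability so does every extended eigenstate of the Anderson model at fixed disorder. For the Anderson ring of $L$ sites with disorder $W\propto L^{-\alpha}$, $\alpha\geq0$, the rule becomes exact as $L\to\infty$ if and only if $\alpha\neq1/4$. At $\alpha=1/4$ the error tends to a nonzero scaling function, whose leading coefficients for the participation ratio and the structural entropy are obtained in closed form.
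\end{abstract}
\maketitle

\section{Introduction}

How much of phase space an eigenstate occupies, and in what shape, can be expressed through the R\'enyi entropies of its Husimi function \cite{wehrl,GZ}. In disordered systems this description covers ballistic, diffusive and localized states at once \cite{wobst}. The Husimi function $\rho(x,p)$, however, depends on twice as many variables as the wave function. It is therefore natural to ask how much can be learned from its position and momentum marginals, $\zeta(x)$ and $\eta(p)$.

Varga and Pipek \cite{VP} proposed that in a disordered system the participation ratio $q$ and the structural entropy $S_{str}$ satisfy, on average,
\beq
\ln q[\rho]\approx\ln q[\zeta]+\ln q[\eta],\qquad
S_{str}[\rho]\approx S_{str}[\zeta]+S_{str}[\eta].
\label{add}
\eeq
They obtained these relations by dropping a remainder, and tested them on an Anderson ring of 512 sites. The marginals have since been used for the Aubry--Andr\'e model \cite{aulbach} and for the Dicke model \cite{romera}, where approximate additivity was observed away from the critical point. Exact formulas for the second moment of $\rho$ are also available \cite{sugita,wobst}. To our knowledge, however, the remainder has not been estimated for a disordered system, and it has remained open whether it vanishes with growing system size.

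In the present work we answer this question for the model of Ref.~\onlinecite{VP}, with disorder $W=W_0L^{-\alpha}$. The remainder vanishes for every $\alpha\geq0$ except $\alpha=1/4$. At this exponent the localization length is comparable to the width of the coherent states, and (\ref{add}) fails for every $W_0>0$. The main result is stated in Eqs.~(\ref{main1})--(\ref{main3}). Two further results hold in any dimension: an error bound for localized states, and an obstruction to additivity for extended states.

The analysis at $\alpha=1/4$ uses the Brownian shape of weakly localized eigenfunctions. This shape was found by Rifkind and Vir\'ag \cite{RV} for $\alpha=1/2$, building on Ref.~\onlinecite{KVV}, and by Dumaz and Labb\'e \cite{DL} for a white noise potential. Here it is only a tool. We derive the version that we need, because the entropies depend also on the phase and on the momentum tails.

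In Section II we fix the notation. Sections III and IV treat arbitrary localized and extended states. In Section V we calculate the remainder for a Brownian envelope. Section VI applies the general results to the Anderson model and states the result for the ring, which is proved in Section VII. Section VIII lists what is left open.

\section{Basic ideas}

We set $\hbar$ and the lattice constant to unity. Let $g$ be the centered Gaussian density in $d$ dimensions with variance $\sigma^2$ per coordinate, and let $h=\sqrt g$. With a hat denoting the unitary Fourier transform, $\hat h^2$ is a Gaussian density of width $\sigma_p=1/(2\sigma)$. The Husimi function of a normalized state $\psi$ is
\beq
\rho=|\V|^2,\qquad
\V(x,p)=(2\pi)^{-d/2}\sum_{n\in\mathbb Z^d}\psi_n\,h(x-n)\,e^{-ipn},
\label{hus}
\eeq
where $x\in\mathbb R^d$ and $p$ runs over the Brillouin zone. If $\phi$ is the Fourier transform of $\psi$, the marginals are
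\beq
\zeta=|\psi|^2*g,\qquad \eta=|\phi|^2*\hat h^2.
\label{marg}
\eeq
In the continuum the sum in (\ref{hus}) is an integral and $p\in\mathbb R^d$. On a torus of side $L$ we continue $\psi$ periodically and restrict $x$ to one period, so that phase space has volume $\Omega=(2\pi L)^d$. On the torus we always take $\sigma^2=L/(4\pi)$, which gives equal relative resolution in $x$ and $p$. In every case $\psi\mapsto\V$ is an isometry into $L^2$.

The R\'enyi entropy of a density $f$ is $R_m[f]=(1-m)^{-1}\ln\int f^m$, and $R_1$ is the Shannon entropy. As in Ref.~\onlinecite{VP}, $\ln q=R_2-R_0$ and $S_{str}=R_1-R_2$, where $R_0$ is the logarithm of the available volume. We study the remainder
\beq
\delta R_m=R_m[\rho]-R_m[\zeta]-R_m[\eta]
\eeq
for fixed $m\geq1$. It is unchanged by separate rescalings of $x$ and $p$. The errors of the two relations (\ref{add}) are $\delta R_2$ and $\delta R_1-\delta R_2$. Their sum $\delta R_1\leq0$ is minus the mutual information of $x$ and $p$. Thus, if $\delta R_1$ stays away from zero, at least one of the relations fails.

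The inequality $\delta R_m<0$ asserted in Ref.~\onlinecite{VP} does not hold for general $m$. Superpose three coherent states at $(0,0)$, $(a,0)$ and $(0,a)$ with weights $1/2$, $1/4$ and $1/4$. As $a\to\infty$ we find $\delta R_2\to\ln[(5/8)^2/(3/8)]=\ln(25/24)>0$.

Below, $C$ and $c$ are positive constants that may change from line to line. A quantity is called negligible if it is $O(e^{-c\ln^2L})$. We need two elementary continuity properties.

($i$) Let two densities be bounded by $\Gamma\geq2$ on a set of volume at most $\Gamma$, and let their $L^1$ distance be at most $\tau\leq1/2$. Then $|R_m|\leq\ln\Gamma$. The two entropies differ by at most $C\Gamma^{2m}\tau$ for $m>1$. For $m=1$ they differ by at most $C\tau\ln(\Gamma/\tau)$, since $t\ln t$ has slope $O(\ln(\Gamma/\tau))$ on $[\tau/\Gamma,\Gamma]$. On the torus, therefore, $|\delta R_m|\leq C\ln L$, and a negligible change of $\psi$ changes $\delta R_m$ negligibly. For a state supported in a cube of side $L/2$, the values on the torus and on the infinite lattice differ only through negligible Gaussian tails.

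($ii$) Let a density $f$ on $\mathbb R$ or $\mathbb R^2$ be bounded by $\Gamma\geq2$, and put $\mu=\int(1+|z|)^{1/4}f\,dz$. Comparison with a rescaled density $\exp(-|z|^{1/4})$ gives $|R_m|\leq C\ln(\Gamma\mu)$. It also shows that a tail of weight $\tau$ carries Shannon entropy $O(\tau\ln(\Gamma\mu/\tau))$. Hence $L^1$ convergence with bounded $\Gamma$ and $\mu$ implies convergence of $R_m$.

\section{R\'enyi entropies of localized states}

\emph{Every state on the infinite lattice or in the continuum with finite position variance $\Delta^2$, summed over the coordinates, satisfies}
\beq
\delta R_m\;\geq\;R_m[g]-R_m[\zeta]\;\geq\;-\frac{\Delta^2}{2\sigma^2},\qquad m\geq1.
\label{low}
\eeq
\emph{If a lattice state vanishes outside the cube $|n_i|\leq\ell$, then also}
\beq
\delta R_m\leq\frac{m}{m-1}\,\frac{d\,\ell^2}{2\sigma^2},\qquad m>1.
\label{up}
\eeq
Together with $\delta R_1\leq0$, this bounds the errors of (\ref{add}) by $C(\ell/\sigma)^2$ for each individual state.

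We prove (\ref{low}) for $m>1$; the case $m=1$ follows as a limit. As in Lieb's bound on ambiguity functions \cite{lieb}, the tool is Beckner's theorem \cite{beckner}: for $r=2m/(2m-1)$, Gaussians maximize $\|\hat f\|_{2m}/\|f\|_r$. At fixed $p$, $\V(\cdot,p)$ is the inverse Fourier transform of $\hat h(\kappa)\phi(p+\kappa)$. With the probability density $\nu=\hat h^r/\|\hat h\|_r^r$ we obtain
\beq
\|\V(\cdot,p)\|_{2m}^2\leq\|h\|_{2m}^2
\left(\int d\kappa\,\nu(\kappa)|\phi(p+\kappa)|^r\right)^{2/r}
\leq\|g\|_m\,(|\phi|^2*\nu)(p).
\eeq
The last step is Jensen's inequality. The Gaussian $\nu$ has variance $(2-1/m)\sigma_p^2\geq\sigma_p^2$, so $|\phi|^2*\nu$ is a further smearing of $\eta$. Taking the $L^m$ norm in $p$ gives $\|\rho\|_m\leq\|g\|_m\|\eta\|_m$, which is the first inequality in (\ref{low}).

For the second, center $g$ at the mean position $\bar n$. The inequalities of H\"older and Jensen give
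\beq
\|\zeta\|_m\|g\|_m^{m-1}\geq\int\zeta g^{m-1}
=\|g\|_m^m\sum_n|\psi_n|^2e^{-\frac{m-1}{m}\frac{|n-\bar n|^2}{2\sigma^2}}
\geq\|g\|_m^m\,e^{-\frac{m-1}{m}\frac{\Delta^2}{2\sigma^2}},
\eeq
as required.

To prove (\ref{up}), write
\beq
\rho(x,p)=g(x)\left|F\!\left(p+\frac{ix}{2\sigma^2}\right)\right|^2,\qquad
F(p)=(2\pi)^{-d/2}\sum_n\psi_ne^{-n^2/4\sigma^2}e^{-ipn}.
\label{entire}
\eeq
The integral $\int dp\,|F(p+iy)|^{2m}$ is convex in $y$, because $|F|^{2m}$ is subharmonic on complex lines and the integral is invariant under real shifts. Averaging over $x$ with the even weight $g^m$ gives $\|\rho\|_m\geq\|g\|_m\|F\|_{2m}^2$.

Next, $\phi=\exp(-\nabla_p^2/4\sigma^2)F$. By Bernstein's inequality, each $\partial/\partial p_i$ has norm at most $\ell$ in $L^{2m}$ on trigonometric polynomials of degree at most $\ell$. Hence $\|\phi\|_{2m}\leq e^{d\ell^2/4\sigma^2}\|F\|_{2m}$. Finally, (\ref{marg}) gives $\|\zeta\|_m\leq\|g\|_m$ and $\|\eta\|_m\leq\|\phi\|_{2m}^2$. Altogether $\|\zeta\|_m\|\eta\|_m\leq e^{d\ell^2/2\sigma^2}\|\rho\|_m$, which is (\ref{up}).

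As an example, take the continuum wave packet $\psi(y)\propto\exp(-y^2/4\Delta^2+i\beta y^2)$. Its Husimi function is Gaussian, and the squared correlation coefficient tends to $\Delta^2/(\Delta^2+\sigma^2)$ as $\beta\to\infty$. Thus $\delta R_m\to-\frac12\ln(1+\Delta^2/\sigma^2)$ for every $m$. The first inequality in (\ref{low}) becomes an equality, and letting $\Delta/\sigma\to0$ shows that the constant $1/2$ in the second is optimal.

\section{R\'enyi entropies of extended states}

For extended states the conclusion is the opposite. \emph{For every $d$ and $q_0>0$ there is a $c>0$ such that, on all sufficiently large tori, every pure state satisfies}
\beq
\max\{q[\rho],\,q[\zeta]q[\eta]\}\geq q_0\quad\Longrightarrow\quad\delta R_1\leq-c.
\label{nogo}
\eeq

We first examine exact factorization, by an argument in the spirit of Hudson's theorem \cite{hudson}. Measure distances from any point of phase space in units of $\sigma$ and $\sigma_p$. As in (\ref{entire}), the Husimi function then has the form
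\beq
u(a,b)=e^{-|a|^2/2}|F(a-ib)|^2
\label{form}
\eeq
with some entire $F$. Suppose that $u$ is a function of $a$ times a function of $b$. A zero of $u$ would make $F$ vanish on a translate of $\mathbb R^d$ or $i\mathbb R^d$, and hence identically. If there is no zero, $\ln|F|^2$ is pluriharmonic, so
\beq
\partial_{a_i}\partial_{a_j}\ln u+\partial_{b_i}\partial_{b_j}\ln u=-\delta_{ij}.
\label{rigid}
\eeq
The first term depends only on $a$ and the second only on $b$, so both are constant. Thus either $u\equiv0$, or $\ln u$ is a quadratic polynomial with a negative second derivative along at least one coordinate axis.

Now consider any sequence of states with $L\to\infty$ and $\delta R_1\to0$. We claim that, with respect to the uniform probability measure on phase space,
\beq
\Omega\rho\to0\quad\mbox{and}\quad\Omega\zeta\eta\to0\qquad\mbox{in measure.}
\label{sparse}
\eeq
By Pinsker's inequality, $\|\rho-\zeta\eta\|_1^2\leq-2\,\delta R_1\to0$. Choose $(x_0,p_0)$ uniformly at random and put $u_L(a,b)=\Omega\rho(x_0+\sigma a,p_0+\sigma_pb)$. This is a stationary random field of the form (\ref{form}) with mean one. The expectation of $\int|F|^2$ over each compact set is therefore bounded. By the theorems of Montel and Prokhorov, every subsequence has a further subsequence that converges in law, locally uniformly, to a stationary field $u$ of the form (\ref{form}).

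At each point, $u_L$ differs from a product function by a quantity whose mean modulus tends to zero. Hence $u(a,b)u(a',b')=u(a,b')u(a',b)$, and $u$ factorizes. By (\ref{rigid}), either $u\equiv0$, or $u(0,0)>0$ and $u$ tends to zero along a coordinate axis. For a stationary field the second alternative has probability zero, by Poincar\'e recurrence. This proves (\ref{sparse}).

The functions $\Omega\rho$ and $\Omega\zeta\eta$ have mean one, and their mean squares are $1/q[\rho]$ and $1/(q[\zeta]q[\eta])$. A sequence with mean one and bounded mean square cannot tend to zero in measure. This proves (\ref{nogo}).

\section{R\'enyi entropies of a random envelope}

Let $B_1$ and $B_2$ be independent standard two-sided Brownian motions, and let $B=B_1+i\sqrt3B_2$. Consider the one dimensional continuum state proportional to
\beq
A(y)=\exp[-|y|+B(y)].
\label{env}
\eeq
For coherent states of width $s$ we define the scaling function $f_m(s)=-\E\,\delta R_m$.

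The marginal $\zeta$ of this state decays exponentially and so is not Gaussian. By (\ref{rigid}), $\rho$ does not factorize, and
\beq
f_1(s)>0\qquad\mbox{for every }s>0.
\label{pos}
\eeq
In this section we show that, \emph{as $s\to0$,}
\beq
f_1(s)=\frac{2(\sqrt2+1)}{\sqrt\pi}\,s+o(s),\qquad
f_2(s)=\frac{4(\sqrt2-1)}{\sqrt\pi}\,s+o(s).
\label{slopes}
\eeq

Rescale lengths so that $\sigma=1$ and $A(y)=\exp[-s|y|+\sqrt sB(y)]$. Write $[G]_r=(\E|G|^r)^{1/r}$, and let $\omega=|A|^a/\int|A|^a$ with $a=2$ or $4$. Restricting the normalization integral to $[y,y+1/s]$ shows that all moments of $\omega(y)/s$ are bounded. Restricting it to $[0,1/s]$ shows that a sufficiently small moment decays exponentially in $s|y|$. Interpolation gives $[\omega(y)]_r\leq Cse^{-cs|y|}$ for each $r\geq1$, and therefore
\beq
\Big[\int\omega G\Big]_r\leq C\sup_y[G(y)]_{2r}
\label{weight}
\eeq
for any random function $G$.

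Suppose now that $G_s(y)\to G(y)$ in all moments, uniformly in $y$, where $G$ is a stationary functional of the increments of $B$. Then
\beq
\int\omega G_s\to\E G\qquad\mbox{in all moments as }s\to0.
\label{avg}
\eeq
Indeed, (\ref{weight}) allows us to replace $G_s$ by $G$. It then allows us to replace $G$ by its moving average over a fixed length $T$, since $\omega(y-t)/\omega(y)-1=O(\sqrt s)$ in all moments for $|t|\leq T$. The moving average tends to $\E G$ as $T\to\infty$ by the ergodic theorem.

We begin with $m=1$. Define $D_s(x,y)$ by $A(x+y)/A(x)=1+\sqrt sD_s$, and put $\chi(x)=\int dy\,h^2(y)|1+\sqrt sD_s|^2$. Then $\zeta=\omega\chi$ with $a=2$. We have $\chi-1=O(\sqrt s)$ in all moments, and $1/\chi$ has bounded moments by Jensen's inequality. So (\ref{weight}) and (\ref{avg}) hold with $\zeta$ in place of $\omega$. The conditional momentum density is
\beq
\frac{\rho(x,p)}{\zeta(x)}=|\hat h(p)+\sqrt s\,\xi_s(x,p)|^2,\qquad
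\xi_s=\chi^{-1/2}\,\widehat{hD_s}+\hat h\,\frac{\chi^{-1/2}-1}{\sqrt s}.
\eeq
On each half line in $y$, $D_s$ is an It\^o process whose coefficients are bounded by $C|A(x+y)/A(x)|$. One integration by parts and the Burkholder inequality give
\beq
[\xi_s(x,p)]_r\leq C/(1+|p|),
\label{xib}
\eeq
uniformly in $x$ and for bounded $s$. With property ($ii$) this shows that $f_m(s)$ is finite, and that $[\delta R_m]_2=O(|\ln s|)$ for small $s$. As $s\to0$, $\xi_s$ tends in all moments to a centered process $\xi$, stationary in $x$. At $x=0$ it is the Fourier transform of $h\,(B-\int h^2B_1)$.

Let $\Phi(a,b)=a\ln(a/b)-a+b$, so that $0\leq\Phi(a,b)\leq(a-b)^2/b$. For any positive function $\nu(p)$ we have the identity
\beq
-\delta R_1=\int dp\,I(p),\qquad
I(p)=\int dx\,\zeta\,\Phi(\rho/\zeta,\eta)=\int dx\,\zeta\,\Phi(\rho/\zeta,\nu)-\Phi(\eta,\nu).
\eeq
First take $\nu=\hat h^2+s/(1+p^2)$. Then
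\[
\Phi(\rho/\zeta,\nu)\leq Cs\left[|\xi_s|^2+(1+p^2)|\xi_s|^4+(1+p^2)^{-1}\right],
\]
and (\ref{weight}) and (\ref{xib}) give $\E I(p)/s\leq C/(1+p^2)$.

Next fix $p$ and take $\nu=\hat h^2$. By (\ref{avg}), $\eta-\hat h^2=o(\sqrt s)$, while $\Phi(\rho/\zeta,\hat h^2)/s\to2(\re\xi)^2$ in all moments. Dominated convergence gives
\beq
f_1(s)/s\to2\int dp\,\E(\re\xi)^2.
\eeq
Now $\re\xi$ is the transform of $h\,(B_1^e-\int h^2B_1^e+i\sqrt3B_2^o)$, where $e$ and $o$ denote even and odd parts. On a half line each of these parts is a Brownian motion with variance $|y|/2$. With a bar denoting the average over independent standard normal $y$ and $y'$, Plancherel's theorem evaluates the limit as
\beq
\tfrac12\,\overline{\big||y|-|y'|\big|}+3\,\overline{|y|}
=\frac{2-\sqrt2}{\sqrt\pi}+\frac{3\sqrt2}{\sqrt\pi}.
\eeq
This is the first coefficient in (\ref{slopes}).

For $m=2$ we express the second moments directly through the wave function, as in Refs.~\onlinecite{sugita,wobst}. Put $P_v(y)=A(y)A^*(y+v)$, $K(v)=\int P_v$ and $Q(v,w)=\int dy\,P_v(y)P_v^*(y+w)$. Let a bar now denote the average over independent centered normal $v$ and $w$ of variance 2. For a normalized state, Gaussian integration gives $\int\rho^2=\pi^{-1/2}\overline{Q(v,w)}$, $\int\zeta^2=\overline{Q(v,0)}$ and $\int\eta^2=\pi^{-1/2}\overline{|K(v)|^2}$. Hence
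\beq
e^{-\delta R_2}=\frac{\overline{\re Q(v,w)}\;K(0)^2}{\overline{Q(v,0)}\;\,\overline{|K(v)|^2}}.
\label{r2}
\eeq

Apply the identity $\re\int f(y)f^*(y+t)\,dy=\int|f|^2-\frac12\int|f(y+t)-f(y)|^2dy$ to $f=A$ and $f=|A|^2$ with $t=v$, and to $f=P_v$ with $t=w$. The corresponding increments of $\ln f$ have variances $4s|v|$, $4s|v|$ and $4s(|w|+\min\{|v|,|w|\})$. Moreover $\im K(v)/K(0)=o(\sqrt s)$ by (\ref{avg}). Thus (\ref{avg}) yields
\begin{align}
|K(v)|^2/K(0)^2&=1-4s|v|+o(s),\nonumber\\
Q(v,0)/Q(0,0)&=1-2s|v|+o(s),\\
\re Q(v,w)/Q(0,0)&=1-2s\big(|v|+|w|+\min\{|v|,|w|\}\big)+o(s).\nonumber
\end{align}
The errors are $o(s)$ in all moments. By (\ref{weight}) they are dominated by $Cse^{C(|v|+|w|)}$, so they may be averaged over $v$ and $w$.

The event that one of the three averages is below $1/2$ has probability smaller than any power of $s$. By the bound on $[\delta R_2]_2$ it contributes $o(s)$ to $f_2$. Elsewhere we may expand the logarithm of (\ref{r2}), and we obtain
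\[
f_2(s)/s\to\overline{\big||v|-|w|\big|}=4(\sqrt2-1)/\sqrt\pi .
\]
This completes the proof of (\ref{slopes}).

\section{Application to disordered systems}

We now consider the Anderson model on the torus,
\beq
(H\psi)_n=\varepsilon_n\psi_n+\sum_{|n'-n|=1}\psi_{n'},
\eeq
with independent $\varepsilon_n$ uniform on $[-W/2,W/2]$. At first $d$ is arbitrary and $W>0$ is fixed.

Suppose that in an energy interval $J$ the eigenstates are localized in the usual sense that, uniformly in $L$,
\beq
\E\sum_{E_j\in J}|\psi_j(n)\psi_j(n')|\leq Ce^{-c|n-n'|}.
\label{loc}
\eeq
This bound is known on the whole spectrum for large $W$ in any dimension, and for every $W>0$ on the open chain \cite{KS,AW}. By Markov's inequality, except with negligible probability, each state is negligible at distances beyond $\ln^2L$ from its maximum. Equations (\ref{low}) and (\ref{up}) then give, for all these states simultaneously,
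\beq
|\delta R_m|\leq C\,L^{-1}\ln^4L.
\label{locres}
\eeq

For extended states let $q_x=(L^d\sum_n|\psi_n|^4)^{-1}$ be the ordinary participation ratio. \emph{For every $d$, $W>0$ and $q_0>0$ there is a $c>0$ such that, for large $L$ and with probability at least $1-e^{-cL^d}$, every eigenstate satisfies}
\beq
q_x\geq q_0\quad\Longrightarrow\quad\delta R_1\leq-c.
\label{metal}
\eeq
No assumption on the momentum distribution is needed.

To prove this, take first any sequence of states with $L\to\infty$, $q_x\geq q_0$ and $\delta R_1\to0$. Since $\int\zeta^2\leq C\sum|\psi_n|^4$, the Paley--Zygmund inequality shows that $L^d\zeta\geq1/2$ on a fixed fraction of the torus. By (\ref{sparse}), $\eta\to0$ in measure. So $\eta$ has weight $1-o(1)$ on a set $T$ of volume $o(1)$.

Keep those lattice momenta whose Gaussian in (\ref{marg}) has at least half of its weight in $T$. There are at most $CL^d|T|$ of them, and they carry weight $1-o(1)$ of $\psi$. Consequently, for every $\tau>0$ there is a $c>0$ such that, for large $L$, any state with $q_x\geq q_0$ and $\delta R_1>-c$ lies within $\tau$ of the span of at most $\tau L^d$ plane waves.

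We exclude such eigenstates by a net argument of the kind used for compressible vectors of random matrices \cite{RudV}. Consider all pairs $(E,\psi)$ with $|E|\leq2d+W$, $q_x\geq q_0$ and $\psi$ within $\tau$ of such a span. They have a $C\tau$-net, consisting of such pairs, with at most $\exp[C\tau\ln(1/\tau)L^d]$ elements. If one of the pairs is an eigenpair, some element $(E',\psi')$ of the net obeys $\|(H-E')\psi'\|\leq C\tau$.

For a fixed element choose $M=\lceil q_0L^d/4\rceil$ sites with $|\psi_n'|^2\geq L^{-d}/2$, again by the Paley--Zygmund inequality. On at least half of these sites $\varepsilon_n$ must lie within $C\tau/\sqrt{q_0}$ of a prescribed value. For small $\tau$ this has probability at most $2^M[C\tau/(W\sqrt{q_0})]^{M/2}\leq e^{-L^d}$. Summing over the net proves (\ref{metal}).

We turn to the ring, $d=1$, and let
\beq
W=W_0L^{-\alpha},\qquad W_0>0,\quad\alpha\geq0.
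\eeq
Write $E=2\cos k$ and fix $k_0\in(0,\pi/2)$. Let $\langle\cdot\rangle$ denote the expected sum over the eigenstates with $k_0\leq k\leq\pi-k_0$, divided by their expected number. Our main result is the following. \emph{For every $m\geq1$,}
\begin{align}
\lim_{L\to\infty}\langle|\delta R_m|\rangle&=0,&&\alpha\neq\tfrac14,
\label{main1}\\
\lim_{L\to\infty}\langle\delta R_m\rangle&=
-\int_{k_0}^{\pi-k_0}\frac{dk}{\pi-2k_0}\,
f_m\!\left(\frac{W_0^2}{192\sqrt\pi\,\sin^2k}\right),&&\alpha=\tfrac14.
\label{main2}
\end{align}
The argument of $f_m$ is $\sigma/\lambda$, where $\lambda=96\sin^2k/W^2$ is the localization length at weak disorder. By (\ref{pos}), \emph{the pair of relations (\ref{add}) is asymptotically exact if and only if $\alpha\neq1/4$.}

For the middle half of the states, $k_0=\pi/4$, the mean of $\sin^{-2}k$ is $4/\pi$. At $\alpha=1/4$, Eq.~(\ref{slopes}) then gives the errors of $\ln q$ and $S_{str}$ for small $W_0$:
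\beq
\lim_{L\to\infty}\langle\delta R_2\rangle=-\frac{\sqrt2-1}{12\pi^2}W_0^2+o(W_0^2),\qquad
\lim_{L\to\infty}\langle\delta R_1-\delta R_2\rangle=-\frac{3-\sqrt2}{24\pi^2}W_0^2+o(W_0^2).
\label{main3}
\eeq
For small $W_0$, therefore, each of the two relations fails, and the marginals overestimate both parameters.

\section{The crossover in one dimension}

We prove (\ref{main1}) and (\ref{main2}) using Pr\"ufer variables \cite{PF}. For a real solution of the eigenvalue equation put $z_n=e^{ik}\psi_n-\psi_{n-1}=|z_n|e^{i\theta_n}$ and $u_n=\varepsilon_n/\sin k$. Then $\E u_n^2=8/\lambda$, and
\beq
\psi_n=\frac{\im z_n}{\sin k},\qquad
z_{n+1}=e^{ik}z_n\left(1-u_n\sin\theta_n\,e^{-i\theta_n}\right).
\label{pruefer}
\eeq
Fix a site $n$ and a nonrandom value of $z_n$, and define the envelope $A_j=e^{-ikj}z_{n+j}/z_n$. For $j\geq0$ it is a martingale with increments bounded by $CW|A_j|$. Read from right to left, $e^{ik}z_n^*$ obeys the same recursion. Hence $A_{-j}^*$ is an independent process of the same kind.

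\emph{The case $\alpha>1/4$.} Put $\ell=\lceil\sigma\ln L\rceil$ and $\tau=L^{-\beta}$, with $0<\beta<\min\{1,\alpha-1/4\}$. Apply Azuma's inequality to the martingale stopped when $|A_j|$ exceeds 2. It gives $\max_{|j|\leq\ell}|A_j-1|\leq\tau$, except with negligible probability.

Use this for all $n$, for $z_n=1$ and $z_n=i$, and for a grid of $k$ with spacing $L^{-3}$. All transfer matrices over distances up to $\ell$ are then bounded on the grid, so they change by $O(\ell L^{-3})$ between grid points. By real linearity, $|A_j-1|\leq C\tau$ for $|j|\leq\ell$ holds for every solution, site and energy under consideration. In particular it holds for the eigenstates. Iteration gives $|A_j|\leq2^{1+|j|/\ell}$ for all $j$, so sites farther than $\ell$ from $x$ make a negligible relative contribution to (\ref{hus}).

Within each coherent state the eigenstate is thus a standing wave up to a relative error $O(\tau)$. Estimating this error in the $\ell^2$ and $\ell^1$ norms gives, uniformly in $x$,
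\beq
\frac{\rho(x,p)}{\zeta(x)}=\nu(p)+e_x(p),\qquad
\|e_x\|_1\leq C\tau,\quad\|e_x\|_\infty\leq C\tau\sigma,
\eeq
where $\nu(p)=\frac12[\hat h^2(p-k)+\hat h^2(p+k)]$. The same bounds hold for $\eta-\nu$.

For $m>1$ it follows that $\|e_x\|_m\leq C\tau\|\nu\|_m$, so $\|\rho\|_m=[1+O(\tau)]\|\zeta\|_m\|\eta\|_m$. For $m=1$, property ($i$) gives $\delta R_1=\int dx\,\zeta\,R_1[\nu+e_x]-R_1[\eta]=O(\tau\ln L)$. Since $|\delta R_m|\leq C\ln L$ on the exceptional event, (\ref{main1}) follows.

\emph{The envelope for $0<\alpha\leq1/4$.} We now set
\beq
\ell=\lceil W^{-2}\ln^2L\rceil,\qquad N=\lfloor W^{-5/2}\rfloor,
\eeq
so that $\ell/N$ and $N/L$ are $O(L^{-c})$. The potential shifts each eigenvalue by at most $W/2$. An interval of $k$ of length $b$ therefore contains $Lb/\pi+O(WL+1)$ eigenvalues of the ring. We may discard the states with $|k-\pi/2|<\ln^{-2}L$, since they contribute $O(1/\ln L)$ to our averages.

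Write $A_j=e^{X_j+iY_j}$, summing the principal logarithms of the factors in (\ref{pruefer}). For bounded real $a,b$ and $0\leq j\leq N$ we claim that, uniformly in $k$ and in the initial angle,
\beq
\E\,e^{aX_j+bY_j}=\left[1+O(W^{1/2}\ln^2L)\right]e^{\Lambda j/\lambda},\qquad
\Lambda(a,b)=a+\tfrac12a^2+\tfrac32b^2.
\label{mgf}
\eeq
Indeed, up to $O(W^3)$ the increments are
\[
\Delta X=-\tfrac12u\sin2\theta-\tfrac12u^2\sin^2\theta\cos2\theta,\qquad
\Delta Y=u\sin^2\theta+\tfrac12u^2\sin^2\theta\sin2\theta.
\]
Thus $\E[e^{a\Delta X+b\Delta Y}|\theta]=1+[\Lambda+T(\theta)]/\lambda+O(W^3)$, where $T$ is a bounded combination of $e^{\pm2i\theta}$ and $e^{\pm4i\theta}$.

Solve $U(\theta)-U(\theta+k)=T(\theta)$ term by term. Our restriction on $k$ gives $U,U'=O(\ln^2L)$. Since the next angle is $\theta'=\theta+k+O(W)$,
\[
\E\!\left[e^{a\Delta X+b\Delta Y}\Big(1+\frac{U(\theta')}{\lambda}\Big)\Big|\,\theta\right]
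=e^{\Lambda/\lambda}\Big(1+\frac{U(\theta)}{\lambda}\Big)\left[1+O(W^3\ln^2L)\right].
\]
Iterating at most $N$ times proves (\ref{mgf}).

To pass from solutions to eigenstates we average over boundary conditions, following the idea of Refs.~\onlinecite{carmona,RV,ducatez}. Divide the remaining range of $k$ into windows of width between $W/2$ and $W$. For a window with center $k'$, let $z_n'$ be the Pr\"ufer variable formed with $k'$. Inside the window $|z_n'|=[1+O(W)]|z_n|$. On a segment with sites $1,\dots,N$, prescribe $\arg z_1'$ and $\arg z_{N+1}'$ modulo $\pi$, independently and uniformly. Almost surely this defines a real symmetric matrix that differs from the open chain only in the two end potentials.

At fixed potential and fixed $z_1'$, the Wronskian identity gives
\[
|\partial_E\arg z_{N+1}'|=\sin k'\,\sum_{n=1}^N\psi_n^2/|z_{N+1}'|^2 .
\]
This converts the average over the right boundary angle into an integral over $E$. In the $n$th term we then replace the left angle by $\theta=\theta_n$. The real linear map $z_1'\mapsto z_n$ has determinant $1+O(W)$, so $d\arg z_1'=[1+O(W)]\,|z_n/z_1|^2d\theta$. For a nonnegative function $G$ of the eigenpair, supported in the window and independent of the sign of $\psi$, the result is
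\beq
\E\sum_{\rm states}G=[1+O(W)]\sum_{n=1}^N\int\frac{dk}{\pi}\int_0^\pi\frac{2\sin^2\theta\,d\theta}{\pi}\;\Et G,\qquad
\Et G=\E\frac{G}{|z_1|^2|z_{N+1}|^2}.
\label{palm}
\eeq
On the right, $G$ is evaluated on the solution with $z_n=e^{i\theta}$, after normalization on the segment.

Since $\Lambda(-2,0)=0$, Eq.~(\ref{mgf}) gives $\Et1=1+O(L^{-c})$. Moreover, if $G$ depends only on $A_0,\dots,A_j$, the Markov property lets us replace the weight in $\Et$ by $|A_j|^{-2}$, with the same relative error. This shifts $a$ to $a-2$, and
\beq
\Lambda(a-2,b)=-a+\tfrac12a^2+\tfrac32b^2.
\label{tilt}
\eeq
Successive conditioning in (\ref{mgf}), on both sides of $n$, now shows that under $\Et$ the finite dimensional distributions of $A_j$, in the variable $y=j/\lambda$, converge to those of (\ref{env}). This holds uniformly in $\theta$ and in sites $n$ farther than $2\ell$ from the ends. It also follows that
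\beq
\Et|A_j|^a\leq Ce^{(a^2/2-a)|j|/\lambda}.
\label{decay}
\eeq

\emph{From segments to the ring.} We use a reduction to smaller boxes of the type developed in Ref.~\onlinecite{GK}. Call an eigenstate of a segment good if two conditions hold. It must be negligible outside an interval $[n-\ell,n+\ell]$ whose center is farther than $2\ell$ from the ends, and its $k$ must be at least $L^{-5}$ from the edges of its window. By (\ref{palm}) and (\ref{decay}) with $a=1$, a window of width $b$ contains on average $[1+O(L^{-c})]Nb/\pi$ states, and all but a fraction $O(L^{-c})$ of them are good.

Cut $\lfloor L/N\rfloor$ disjoint segments from the ring. A good state, continued by zero, solves the eigenvalue equation of the ring with negligible error. Minami's estimate \cite{minami} bounds the probability of two eigenvalues in an interval $J$ by $C(L|J|/W)^2$. Hence, except with probability $O(L^{-2})$, all level spacings of the ring exceed $L^{-5}$. Each good state is then negligibly close to an eigenstate of the ring, and their values of $\delta R_m$ differ negligibly.

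Different good states give different eigenstates. Within one window they are orthogonal, and for different windows their energies are separated. Comparing with the eigenvalue count above, we see that all but an expected fraction $O(L^{-c})$ of the eigenstates in the windows are obtained. The others contribute $o(1)$, because $|\delta R_m|\leq C\ln L$.

For $0<\alpha<1/4$, Eqs.~(\ref{low}) and (\ref{up}) bound $|\delta R_m|$ for a good state by $C\ell^2/\sigma^2=O(L^{4\alpha-1}\ln^4L)$. This proves (\ref{main1}) in that range.

For $\alpha=0$ we use instead one open chain of length $L$. By (\ref{loc}) and orthonormality, except with negligible probability, all but $O(\ln^2L)$ of its eigenstates are negligible near both ends. The same matching argument and (\ref{locres}) prove (\ref{main1}), since the expected number of states in the average is of order $L$.

\emph{The case $\alpha=1/4$.} Now $s=\sigma/\lambda$ is independent of $L$. By (\ref{palm}) it remains to show that $\Et\,\delta R_m\to-f_m(s)$, boundedly in $k$. Set $A_j=0$ outside the segment, and let $A_L(y)=A_{\lfloor\lambda y\rfloor}$.

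The martingale property, (\ref{mgf}) and the Cauchy--Schwarz inequality give $\Et|A_j-A_{j'}|\leq C(|j-j'|/\lambda)^{1/2}$ for $|j-j'|\leq\lambda$. Together with (\ref{decay}), this shows that $A_L$ is approximated in $L^1(\mathbb R)$, uniformly in $L$, by step functions built from finitely many of its values. Therefore $A_L$ converges in law in $L^1(\mathbb R)$ to the envelope (\ref{env}).

Since $\psi$ is real, $\rho$ is even in $p$. Restricting it to $0<p<\pi$ and renormalizing leaves $\delta R_m$ unchanged. Measure $x$ from the site $n$ in units of $\lambda$, so that $h$ has width $s$, and put $p=k+\kappa/\lambda$. Up to normalization, the restricted Husimi function is
\beq
\tilde\rho_L=\left|e^{i\theta}\V_L(x,\kappa)-e^{-i\theta}\V_L^*(x,-2k\lambda-\kappa)\right|^2,\qquad
\V_L=\frac{1}{\sqrt{2\pi}\,\lambda}\sum_jA_j\,h(x-j/\lambda)\,e^{-i\kappa j/\lambda}.
\label{scaled}
\eeq
The function $\V_L$ has period $2\pi\lambda$ in $\kappa$. Its tails are controlled by the bound
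\beq
\left(\Et|\V_L(x,\kappa)|^{3/2}\right)^{2/3}\leq\frac{Ce^{-|x|/4}}{1+|\kappa|},\qquad|\kappa|\leq\pi\lambda.
\label{key}
\eeq

To prove (\ref{key}), let $\Sigma_l$ be the part of $\V_L$ with $l\leq j/\lambda<l+1$. We take $l\geq0$; the other side is treated in the same way. If $j_0$ is the first index of the block, summation by parts gives
\[
\Sigma_l=A_{j_0}S_{j_0}+\sum_j(A_{j+1}-A_j)S_{j+1},
\]
where $S_j$ is the sum of the coefficients in (\ref{scaled}) from $j$ to the end of the block. Summing the geometric series and using the bounded variation of $h$ shows that $|S_j|\leq Ct_l$, with $t_l=e^{-|x-l|}/(1+|\kappa|)$.

Under $\E$ the increments of $A_j$ are orthogonal. Conditioned on the process up to $j_0$, the mean of $|\Sigma_l|^2$ is thus at most $Ct_l^2|A_{j_0}|^2$. The factor of the weight in $\Et$ that belongs to this block has a bounded fourth moment, by (\ref{mgf}). H\"older's inequality with exponents $4/3$ and $4$ gives
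\[
\Et|\Sigma_l|^{3/2}\leq Ct_l^{3/2}\,\E|A_{j_0}|^{-1/2}\leq Ct_l^{3/2}e^{-3l/8}.
\]
Summing over $l$ by Minkowski's inequality proves (\ref{key}).

In the second term of $\tilde\rho_L$ the argument is at least $k_0\lambda$ away from $2\pi\lambda\mathbb Z$. That term therefore obeys (\ref{key}) with $\lambda$ in the denominator, and it vanishes in the limit. Also $|\V_L|\leq C\|A_L\|_1$. It follows that $\tilde\rho_L$ converges in law, locally in $L^1$, to the unnormalized Husimi function of (\ref{env}).

Finally, put $Z=\int\tilde\rho_L$ and $M=\int(1+|x|+|\kappa|)^{1/4}\tilde\rho_L^{3/4}$. By (\ref{key}), $\Et M\leq C$. By the isometry property and $|z_n|\leq|\psi_n|+|\psi_{n-1}|$, we have $Z\geq c\lambda^{-1}\sum_{0\leq j<\lambda}|A_j|^2$. Jensen's inequality and (\ref{decay}) then give $\Et Z^{-1}\leq C$.

The normalized density and its marginals are bounded by constants, by (\ref{hus}) and (\ref{marg}). The moment in property ($ii$) therefore satisfies $\mu\leq CMZ^{-3/4}$, so that $\Et\mu^{1/2}\leq C$. No weight escapes to infinity, and the normalized densities converge in law in $L^1$. By ($ii$), $\delta R_m$ converges in law and is uniformly integrable. All bounds are uniform in $k$, $\theta$ and $n$, so inserting the limit in (\ref{palm}) proves (\ref{main2}).

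\section{Concluding remarks}

The reconstruction of phase space entropies from the marginals works for two different reasons. A state much shorter than the coherent states has an almost fixed Gaussian position profile. A one dimensional state with a much longer localization length has an almost fixed momentum profile. Where the two lengths meet neither mechanism operates, and averaging over eigenstates does not remove the error. States that fill phase space violate additivity for another reason, the analyticity of the coherent state amplitude.

Some questions remain open. We have not found $f_m(s)$ in closed form. At $\alpha=1/4$ we have shown that at least one of the relations (\ref{add}) fails for every $W_0$, but that both fail only for small $W_0$. The constants in (\ref{nogo}) and (\ref{metal}) come from a compactness argument and are not explicit. Finally, (\ref{metal}) does not assert that eigenstates with $q_x\geq q_0$ exist. They are expected in the metallic phase for $d\geq3$, and Ref.~\onlinecite{YY} contains recent progress on delocalization in finite volume.

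\end{document}
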